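\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newenvironment{pf}{\noindent\textit{Proof.} }{\hfill$\square$\medskip}

\begin{document}

\title{A Sharp Limit on Electron Tunneling from Uncertainty Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy spread of a packet is often offered as a qualitative reason for tunneling. Here the energy distribution is shown to determine the largest probability that can cross an opaque barrier in a given time. The bound holds for any barrier shape, any surroundings and any inelastic coupling that does not lower the barrier, and it is asymptotically attained. For a rectangular barrier of height $V_0$, width $d$ and decay constant $\kappa$, the least time for complete transfer at energy $E$ is asymptotically $\pi\hbar e^{\kappa d}/8(V_0-E)$.
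\end{abstract}
\maketitle

\section{Introduction}

A student who meets tunneling for the first time is tempted to save the classical picture. The energy of an electron is uncertain, so perhaps the electrons that get across are the ones that happened to have enough of it. Sarkar and Bhattacharyya \cite{SB} develop this idea for teaching. They make no quantitative prediction of the transmission, and they estimate the tunneling time as $\hbar/\Delta E$. A similar picture is due to L\'evy-Leblond and Balibar, and double wells show that it cannot hold in general \cite{AA}.

A precise question remains. Suppose that we know only the energy distribution of a packet and a lower bound on the barrier. How much of the packet can be on the other side after a time $t$?

Earlier work gives partial answers. The Mandelstam--Tamm relation \cite{MT} holds for every Hamiltonian, but takes no account of the barrier. Semiclassical theory \cite{Har,HS} gives precise tunneling rates once the wells are specified. Metastability and bottleneck theorems \cite{YSL,RPBK} give long lifetimes in interacting systems, without optimal constants. The closest work is that of Killip, Kiselev and Last \cite{KKL}. They bound the time-averaged probability of staying in a region from below by a constant times the weight of the energies at which solutions grow fast enough. As they remark, their method gives a constant well below one. Later bounds control the whole packet, also without time averaging \cite{DT,BLS,SS}, but their prefactors are not sharp.

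The purpose of this paper is to answer the question with the optimal constant. For an explicit rate $\Gamma(\lambda)$, which depends on the barrier alone, a packet with energy distribution $\mu$ is transmitted with probability at most
\begin{equation}\label{head}
\int\sin^2\!\big(\min\{t\,\Gamma(\lambda),\pi/2\}\big)\,d\mu(\lambda),
\end{equation}
up to an explicit error that vanishes for opaque barriers. Suitable surroundings attain this value. To my knowledge neither statement was known before.

\section{Schr\"odinger's Equation}

We use units with $\hbar=2m=1$. The barrier occupies $a<x<b$, and the origin divides it into $L=(a,0)$ and $R=(0,b)$. All other degrees of freedom, such as spin, transverse motion and lattice vibrations, are collected in a Hilbert space $\KK$ with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. Inner products are antilinear in the first entry. The state space is
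\[
\HH=\HH_-\oplus L^2((a,b);\KK)\oplus\HH_+ ,
\]
where $\HH_\mp$ describe whatever lies to the left and right of the barrier. Let $\Pi$ project onto $L^2(R;\KK)\oplus\HH_+$. The $L^2$ norms over $L$ and $R$ are written $\|\cdot\|_L$ and $\|\cdot\|_R$.

Inside the barrier the time-independent Hamiltonian acts as
\begin{equation}\label{ham}
H\phi=-\phi''+W(x)\phi,\qquad W(x)\ge V(x).
\end{equation}
Here $W(x)$ is an operator on $\KK$, and $V$ is a bounded real function. Only $V$ is assumed known. The two sides are connected only through the barrier.

To cover unbounded $W$ and arbitrary surroundings at once, we list the properties that will be used. A self-adjoint $H$ is called \textit{admissible} if every $\phi$ in its domain $D(H)$ is locally $H^1$ in the barrier, and $\rho=|\phi|^2$ and $j=\im(\phi,\phi')$ satisfy
\begin{gather}
\tfrac12\rho''\ge|\phi'|^2+V\rho-\re(\phi,H\phi),\qquad j'=-\im(\phi,H\phi),\label{local}\\
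\im\langle\Pi\phi,H\phi\rangle=j(0).\label{flux}
\end{gather}
The relations (\ref{local}) are meant as distributions on $(a,b)$, and the second makes $j$ continuous. They follow from (\ref{ham}) by differentiation. Equation (\ref{flux}) says that $2j(0)$ is the entire current from left to right. For an operator on the line defined by the form $\int|\phi'|^2+(\phi,W\phi)$, all three relations follow by testing the form against $g(x)\phi$, with $g$ a smooth bump or step.

Let $S(x,y)$ solve $-\partial_y^2S+(V(y)-E)S=0$ with $S=0$ and $\partial_yS=1$ at $y=x$. Let $E_*$ be the lowest Dirichlet eigenvalue of $-\partial^2+V$ on $(a,b)$. For $E<E_*$, Sturm's theorem gives $S(x,y)>0$ whenever $x<y$. Define a rate $\Gamma(E)$ and a time $\tau(E)=\max\{\tau_L,\tau_R\}$ by
\begin{equation}\label{def}
\frac1{\Gamma^2}=\int_L\!\int_RS(x,y)^2\,dy\,dx,\qquad
\tau_L^2=\iint\limits_{a<x<y<0}\!\!S^2,\qquad
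\tau_R^2=\iint\limits_{0<x<y<b}\!\!S^2 .
\end{equation}
The times $\tau_L,\tau_R$ are the continuum form of the Hilbert--Schmidt norms used in \cite{KKL}.

Variation of parameters gives $\partial_ES(x,y)=-\int_x^yS(x,r)S(r,y)\,dr$. Hence $\tau$ decreases with $E$ and $\Gamma$ increases. Splitting this integral at $r=0$ and applying the Schwarz inequality gives
\begin{equation}\label{slope}
0<\Gamma'(E)\le2\tau(E)\Gamma(E).
\end{equation}

For a rectangular barrier $V=V_0$ on $(-d/2,d/2)$, with $\kappa^2=V_0-E>0$, we have $S=\kappa^{-1}\sinh\kappa(y-x)$. Therefore
\begin{equation}\label{rect}
\frac1{\Gamma^2}=\frac{\sinh^2(\kappa d/2)\cosh\kappa d-(\kappa d/2)^2}{2\kappa^4},\qquad
\tau^2=\frac{\sinh^2(\kappa d/2)-(\kappa d/2)^2}{4\kappa^4}.
\end{equation}
As $\kappa d\to\infty$,
\begin{equation}\label{asym}
\Gamma\sim4\kappa^2e^{-\kappa d},\qquad \varepsilon:=\Gamma\tau\sim e^{-\kappa d/2}.
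\end{equation}
We call a barrier opaque when $\varepsilon$ is small.

\section{Uncertainty Principle}

Let $p(t)=\|\Pi e^{-itH}\psi\|^2$. The usual uncertainty relation between $H$ and $\Pi$ reads \cite{MT}
\begin{equation}\label{mt}
|\dot p|\le2\,\Delta E\sqrt{p(1-p)}.
\end{equation}
We first derive a relation in which the barrier appears. It rests on a bound for the current.

\begin{lemma}
Let $H$ be admissible, $\phi\in D(H)$, $\lambda\le E<E_*$ and $\xi=(H-\lambda)\phi$. With $\Gamma$ and $\tau$ evaluated at $E$,
\begin{equation}\label{current}
|j(0)|\le\Gamma\,\big(\|\phi\|_L+\tau\|\xi\|_L\big)\big(\|\phi\|_R+\tau\|\xi\|_R\big).
\end{equation}
\end{lemma}

The proof replaces the interacting electron by a scalar wave with the same density and current, moving under a higher barrier. This reduction follows the amplitude--phase method \cite{Milne} and exact factorization \cite{AMG}.

\medskip
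\begin{pf}
Put $q=V-E$. Since $\lambda\le E$, (\ref{local}) gives
\[
\tfrac12\rho''\ge|\phi'|^2+q\rho-\re(\phi,\xi),\qquad j'=-\im(\phi,\xi).
\]
Append to $\phi$ an extra scalar component $cS(a,x)$, and to $\xi$ the component zero. This preserves both relations and leaves $j$ unchanged. As we can let $c\to0$ at the end, we may assume $f=\sqrt\rho>0$.

The Schwarz inequality in $\KK$ gives $|\phi'|^2\ge f'^2+j^2/f^2$. A nonnegative distribution is a measure, so
\[
f''=(q+\nu)f+j^2/f^3-\re(\phi,\xi)/f
\]
for a locally finite measure $\nu\ge0$. Set $z=fe^{i\vartheta}$ with $\vartheta'=j/f^2$. Then $\im(\bar zz')=j$ and
\[
-z''+(q+\nu)z=\zeta,\qquad \zeta=e^{i\vartheta}(\phi,\xi)/f,\qquad|\zeta|\le|\xi| .
\]

Fix $x\in L$ and $y\in R$, and let $\tilde S$ be the analogue of $S$ for $q+\nu$. Iterating the Volterra equation $\tilde S(r,r')=S(r,r')+\int_r^{r'}\tilde S(r,l)S(l,r')\,d\nu(l)$ shows that $\tilde S\ge S>0$ for $r<r'$. Moreover, for $x\le r\le r'\le y$, none of
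\begin{equation}\label{four}
\frac1{S(x,y)},\qquad\frac{S(x,r)}{S(x,y)},\qquad\frac{S(r',y)}{S(x,y)},\qquad\frac{S(x,r)S(r',y)}{S(x,y)}
\end{equation}
increases when $S$ is replaced by $\tilde S$. This is clear for the first. The next two are the solutions on $[x,y]$ with boundary values $0$ and $1$, and the last is the Dirichlet Green function. If $F$ is any of these three, then $F-\tilde F$ vanishes at both ends and $(-\partial^2+q)(F-\tilde F)=\nu\tilde F\ge0$. The Green function of $-\partial^2+q$ is positive, so $F\ge\tilde F$.

Solving the Dirichlet problem for $z$ on $[x,y]$ gives
\begin{gather*}
z(r)=\frac{A(r)\tilde S(r,y)+B(r)\tilde S(x,r)}{\tilde S(x,y)},\\
A(r)=z(x)+\int_x^r\tilde S(x,l)\zeta(l)\,dl,\qquad B(r)=z(y)+\int_r^y\tilde S(l,y)\zeta(l)\,dl .
\end{gather*}
The terms with $A'$ and $B'$ cancel in $z'$. Constancy of the Wronskian then yields $j=\im(\bar AB)/\tilde S(x,y)$. Both sides are continuous, so this holds at $r=0$. Expand the product there and take absolute values. The four terms have exactly the kernels (\ref{four}) with tildes. Removing the tildes and factorizing again, we find
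\[
|j(0)|\,S(x,y)\le\Big(f(x)+\int_x^0S(x,l)|\xi(l)|\,dl\Big)\Big(f(y)+\int_0^yS(l,y)|\xi(l)|\,dl\Big).
\]
Take the $L^2$ norm over $(x,y)\in L\times R$. The two integral operators have Hilbert--Schmidt norms $\tau_L$ and $\tau_R$, and (\ref{current}) follows.
\end{pf}

From now on write $\sigma(x)=\sin(\min\{x,\pi/2\})$.

\begin{theorem}
Let $H$ be admissible. Every normalized state with mean energy $E<E_*$ and finite spread $\Delta E$ obeys
\begin{equation}\label{new}
|\dot p|\le2\Gamma\,\big(\sqrt p+\tau\Delta E\big)\big(\sqrt{1-p}+\tau\Delta E\big),
\end{equation}
with $\Gamma$ and $\tau$ evaluated at $E$. Further, for any $\lambda\le E<E_*$ and $\phi\in D(H)$, with $k=\tau\|(H-\lambda)\phi\|$,
\begin{equation}\label{integrated}
\|\Pi e^{-itH}\phi\|\le\sigma(\Gamma|t|)\|\phi\|+\|\Pi\phi\|+\sqrt2\,k+\big(\sqrt2\,k\|\phi\|+k^2\big)^{1/2}.
\end{equation}
\end{theorem}

\begin{pf}
By (\ref{flux}), $\dot p=2j(0)$. The norm $\|(H-\lambda)\phi\|$ is conserved, so Lemma 1 with $\lambda=E$ gives (\ref{new}).

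For (\ref{integrated}) we may take $\|\phi\|=1$ and $k>0$, since $p$ is constant if $k=0$. Put $\beta=\sqrt2k+k^2$, so that $1+2\beta=(1+\sqrt2k)^2$. Lemma 1 gives
\[
|\dot p|\le2\Gamma\big(\sqrt{p(1-p)}+\beta\big)\le2\Gamma\sqrt{(p+\beta)(1-p+\beta)} .
\]
Thus $\arcsin\sqrt{(p+\beta)/(1+2\beta)}$ changes at a rate of at most $\Gamma$. Since $\sigma$ is nondecreasing and subadditive,
\[
\sqrt{p(t)}\le(1+\sqrt2k)\,\sigma(\Gamma|t|)+\sqrt{p(0)+\beta},
\]
which implies (\ref{integrated}).
\end{pf}

Now consider an arbitrary packet that starts outside the barrier, that is, a unit vector $\psi\in\HH_-$. Its energy spread may be large or even infinite. Let $P(t)$ be the probability of finding it in $\HH_+$ at time $t$.

Choose $E_0\le E_1<E_*$ and set
\begin{equation}\label{setup}
t=\frac{\pi}{2\Gamma(E_1)},\qquad\tau_0=\tau(E_0),\qquad
s(\lambda)=\begin{cases}\sin\big(t\,\Gamma(\max\{\lambda,E_0\})\big),&\lambda<E_1,\\1,&\lambda\ge E_1.\end{cases}
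\end{equation}
Because $\Gamma\to0$ as $E\to-\infty$, every time $t>\pi/2\Gamma(E_*)$ arises in this way. The energy $E_0$ is a free parameter. By (\ref{slope}) and $x\cos x\le1$ on $[0,\pi/2]$,
\begin{equation}\label{lip}
|s(\lambda)-s(\lambda')|\le2\tau_0|\lambda-\lambda'| .
\end{equation}

\begin{theorem}
For every admissible $H$, every unit $\psi\in\HH_-$ and all $|t'|\le t$,
\begin{equation}\label{main}
\sqrt{P(t')}\le\|s(H)\psi\|+8\,(\tau_0/t)^{1/3}.
\end{equation}
\end{theorem}

\begin{pf}
Put $\eta=(\tau_0/t)^{1/3}$. There is nothing to prove unless $\eta<1/8$. Choose $\delta=4\eta^2/\tau_0$ and write $\Gamma_1=\Gamma(E_1)$. Then
\[
\tau_0\delta=4\eta^2\le\eta/2\le1/16,\qquad\Gamma_1/\delta=\pi\eta/8 .
\]

We split the packet into pieces of energy width $\delta$. Resolvents are commonly used for this purpose \cite{KKL,DT}. We use a squared resolvent, so that the mean square width of the pieces is finite:
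\[
\phi_\lambda=\sqrt{2\delta/\pi}\,(H-\lambda-i\delta)^{-1}\psi,\qquad
\psi_\lambda=\delta\,(H-\lambda-i\delta)^{-1}\phi_\lambda .
\]
The spectral theorem gives
\begin{equation}\label{norms}
\int\|\phi_\lambda\|^2d\lambda=2,\qquad\int\|\psi_\lambda\|^2d\lambda=1,\qquad\int\|(H-\lambda)\psi_\lambda\|^2d\lambda=\delta^2 .
\end{equation}
For a unit vector $\chi\in\HH_+$, define $\chi_\lambda$ in the same way as $\psi_\lambda$. With $U=e^{-it'H}$, the spectral theorem also gives
\begin{equation}\label{split}
\langle\chi,U\psi\rangle=\int\langle\chi_\lambda,U\psi_\lambda\rangle\,d\lambda .
\end{equation}

\begin{center}\underline{\textit{Case 1} : $\lambda\ge E_1$}\end{center}
Here $s(\lambda)=1$, so the integrand has modulus at most $s(\lambda)\|\chi_\lambda\|\|\psi_\lambda\|$.

\begin{center}\underline{\textit{Case 2} : $\lambda<E_1$}\end{center}
We use Lemma 1 and Theorem 1 with $E=\max\{\lambda,E_0\}$, for which $\Gamma\le\Gamma_1$ and $\tau\le\tau_0$. The first task is to show that $\psi_\lambda$ still lies mostly on the left. Put $X=\|\Pi\psi_\lambda\|$ and $Y=\|\Pi\phi_\lambda\|$.

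Since $\psi\in\HH_-$, we have $(H-\lambda)\phi_\lambda=i\delta\phi_\lambda$ in the barrier and in $\HH_+$. By (\ref{flux}), $j(0)=\delta Y^2$ for this vector. Lemma 1 then gives
\[
Y\le(\Gamma_1/\delta)(1+\tau_0\delta)^2\|\phi_\lambda\| .
\]
Next, $(H-\lambda)\psi_\lambda=i\delta\psi_\lambda+\delta\phi_\lambda$, so $j(0)\ge\delta X(X-Y)$ for $\psi_\lambda$. The definition of $\psi_\lambda$ shows that $\|\psi_\lambda\|\le\|\phi_\lambda\|$ and $\|(H-\lambda)\psi_\lambda\|\le\delta\|\phi_\lambda\|$. Lemma 1 now gives
\[
\delta X(X-Y)\le\Gamma_1(1+\tau_0\delta)\|\phi_\lambda\|\,\big(X+\tau_0\delta(X+Y)\big).
\]
If $X>Y$, the last bracket is at most $(1+2\tau_0\delta)X$. Whether or not $X>Y$, we therefore have
\[
X\le(\Gamma_1/\delta)(1+\tau_0\delta)(2+3\tau_0\delta)\|\phi_\lambda\|\le\tfrac{5\pi}{16}\,\eta\,\|\phi_\lambda\| .
\]
By (\ref{norms}), $\|\Pi\psi_\lambda\|$ has $L^2$ norm at most $1.4\eta$ over $\lambda<E_1$. Exchanging left and right gives the same bound for $\|(1-\Pi)\chi_\lambda\|$. We now write
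\[
|\langle\chi_\lambda,U\psi_\lambda\rangle|\le\|\chi_\lambda\|\,\|\Pi U\psi_\lambda\|+\|(1-\Pi)\chi_\lambda\|\,\|\psi_\lambda\|
\]
and bound $\|\Pi U\psi_\lambda\|$ by (\ref{integrated}). By (\ref{norms}), the quantity $k$ there has $L^2(d\lambda)$ norm at most $\tau_0\delta$.

\medskip
Inserting both cases in (\ref{split}) and using the Schwarz and Minkowski inequalities,
\[
|\langle\chi,U\psi\rangle|\le\Big(\int s(\lambda)^2\|\psi_\lambda\|^2d\lambda\Big)^{1/2}+2.8\eta+\sqrt2\,\tau_0\delta+\big(\sqrt2\,\tau_0\delta+\tau_0^2\delta^2\big)^{1/2}.
\]
We have $\int\|s(H)\psi_\lambda\|^2d\lambda=\|s(H)\psi\|^2$. By (\ref{lip}) and (\ref{norms}), the first term is therefore at most $\|s(H)\psi\|+2\tau_0\delta$. Finally, $(2+\sqrt2)\tau_0\delta\le1.8\eta$, and the last square root is at most $2.5\eta$. The errors add up to less than $8\eta$. Taking the supremum over $\chi$ proves (\ref{main}).
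\end{pf}

The leading term of (\ref{main}) cannot be lowered, for any barrier shape. Below, $C$ denotes absolute constants.

\begin{theorem}
With the notation (\ref{setup}), put $\theta=(\tau_0/t)^{1/5}$. For every $E\ge E_0$ there are an admissible $H$ and a unit $\psi\in\HH_-$ such that
\begin{equation}\label{sharp}
\big\|\min\{1,\tau_0|H-E|\}\,\psi\big\|\le C\theta^3,\qquad\sqrt{P(t)}\ge s(E)-C\theta .
\end{equation}
\end{theorem}

The first inequality says that $\psi$ has energy close to $E$. By (\ref{lip}) it implies $\|s(H)\psi\|=s(E)+O(\theta^3)$. The construction places a surface state on each face of the barrier, coupled by their Wronskian as in Bardeen's theory \cite{Bar}. A finite quantum clock \cite{clock} loads the electron into the left surface state and unloads it at time $t$.

\medskip
\begin{pf}
The claim is trivial for $\theta>1$, so let $\theta\le1$. Adding a positive constant to $H$ preserves admissibility, so it is enough to treat $E_0\le E\le E_1$. Write $\Gamma=\Gamma(E)$, $\Lambda=-\partial^2+V-E$ and $[f,g]=fg'-f'g$.

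\textit{Surface states.} The real solutions of $\Lambda u=0$ form a plane, on which we diagonalize $\|\cdot\|_L^2$ and $\|\cdot\|_R^2$ simultaneously. This gives solutions $u,v$ that are orthogonal on both $L$ and $R$. Label and normalize them so that
\[
\|u\|_L=\|v\|_R=1,\qquad\|u\|_R\|v\|_L\le1,\qquad w=[u,v]>0 .
\]
Substituting $S(x,y)=(u(x)v(y)-v(x)u(y))/w$ in (\ref{def}) gives
\[
\|v\|_L=w\tau_L,\qquad\|u\|_R=w\tau_R,\qquad w^2=\Gamma^2\big(1+\|u\|_R^2\|v\|_L^2\big).
\]
Hence $wt\le\pi/\sqrt2$ and $0\le(w-\Gamma)t\le C(\tau_0/t)^2$.

Let $u_1(x)=-\int_x^0S(x,r)u(r)\,dr$ on $L$, and $v_1(y)=-\int_0^yS(r,y)v(r)\,dr$ on $R$. Extend each by zero. Both lie in $H^2(a,b)$ and have norm at most $\tau_0$. They satisfy $\Lambda u_1=u1_L$ and $\Lambda v_1=v1_R$. Integrating $[f,g]'=g\Lambda f-f\Lambda g$ gives
\[
[u,u_1](a)=1,\qquad[v,v_1](b)=-1,\qquad[v,u_1](a)=[u,v_1](b)=0 .
\]
It follows that $v-wu_1$ vanishes together with its derivative at $a$, and that $u-wv_1$ does so at $b$.

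\textit{The Hamiltonian.} Let $M$ be a Hermitian $N\times N$ matrix with eigenvalues $2\pi n/t$, $n=0,\dots,N-1$, where $N\ge2$. Let $o$ be the normalized equal superposition of its eigenvectors. Take $\KK=o^\perp$ and $\HH_\pm=\mathbb C$. On $\mathbb Co\oplus\KK$ write
\[
M=\begin{pmatrix}m_0&\gamma^*\\ \gamma&M'\end{pmatrix},\qquad M'\ge0 .
\]
For $\phi\in H^2((a,b);\KK)$, define $\alpha_\pm,\beta_\pm\in\KK$ by matching the value and derivative of $\phi$ to $u\alpha_-+u_1\beta_-$ at $a$, and to $v\alpha_++v_1\beta_+$ at $b$. On the triples $(c_-,\phi,c_+)$ with $\beta_\pm=\gamma c_\pm$, set
\[
(H-E)(c_-,\phi,c_+)=\big(m_0c_-+(\gamma,\alpha_-),\ (\Lambda+M')\phi,\ m_0c_++(\gamma,\alpha_+)\big).
\]
This is a standard way of attaching a discrete level to an endpoint \cite{Wal}. We have $j(a)=\im(\alpha_-,\beta_-)$ and $j(b)=-\im(\alpha_+,\beta_+)$. On integration by parts, each boundary term therefore cancels against the adjacent level. So $H$ is symmetric and (\ref{flux}) holds. A vector in the domain of the adjoint has its middle component in $H^2$, and testing it against arbitrary $\alpha_\pm$ forces the same boundary conditions. Thus $H$ is self-adjoint. It is admissible because $W=V+M'\ge V$.

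\textit{Reduction to a matrix.} On $\mathbb C^N\oplus\mathbb C^N$, with coordinates $(c_\pm,y_\pm)\in\mathbb C\oplus\KK$, define
\[
h=\begin{pmatrix}M&-wQ\\-wQ&M\end{pmatrix},\qquad Q=1-|o\rangle\langle o| .
\]
Define two maps $I_0,I$ into $\HH$. Both keep $c_\pm$, and their barrier components are
\begin{align*}
I_0:&\quad u1_L\,y_-+v1_R\,y_+,\\
I:&\quad(u-wv_1)y_-+(v-wu_1)y_++u_1\gamma c_-+v_1\gamma c_+ .
\end{align*}
Then $I_0$ is an isometry, $\|h\|\le CN/t$ and $\|I-I_0\|\le CN\tau_0/t$. The range of $I$ lies in $D(H)$, with $\alpha_\pm=y_\pm$. Substitution gives
\begin{equation}\label{inter}
(H-E)I=I_0h+M'(I-I_0).
\end{equation}
Hence $\|(H-E)I-Ih\|\le CN^2\tau_0/t^2$, and Duhamel's formula yields
\[
\|e^{-it(H-E)}I_0-I_0e^{-ith}\|\le CN^2\tau_0/t .
\]

\textit{The transfer.} Take $\psi=I_0(o\oplus0)\in\HH_-$. If $Q$ is replaced by $1$ in $h$, the vector $o\oplus0$ evolves in time $t'$ into
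\[
\cos(wt')\,e^{-it'M}o\ \oplus\ i\sin(wt')\,e^{-it'M}o .
\]
Since $e^{-itM}=1$, its amplitude in $\HH_+$ at time $t$ has modulus $\sin wt$. The mean of $|\langle o,e^{-it'M}o\rangle|^2$ over $[0,t]$ is $1/N$. By Duhamel's formula, restoring $Q$ changes the final vector by at most $wt/\sqrt N$. Therefore
\[
\sqrt{P(t)}\ge\sin\Gamma t-C/\sqrt N-CN^2\tau_0/t .
\]
The choice $N=\lceil\theta^{-2}\rceil+1$ gives the second inequality in (\ref{sharp}). With this $N$ we have $\|I-I_0\|\le C\theta^3$, and (\ref{inter}) gives $\tau_0\|(H-E)I\|\le C\theta^3$. These two bounds give the first inequality.
\end{pf}

Direct sums of admissible Hamiltonians are admissible. Summing the models above, for finitely many energies $\lambda_i\ge E_0$ with probabilities $\mu_i$, gives
\[
\sqrt{P(t)}\ge\Big(\sum_i\mu_i\,s(\lambda_i)^2\Big)^{1/2}-C\theta .
\]
The constant does not depend on the number of energies. So (\ref{main}) is sharp for broad energy distributions as well as narrow ones.

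\section{Inference}

The meaning of these results is easiest to see for the rectangular barrier. By scaling, $\Gamma(E_*)$ is then a constant times $d^{-2}$, so the theorems apply at all times $t\gg d^2$. Let $\mu$ be the energy distribution of the packet.

Given such a time, choose $E_0$ so that $t\,\Gamma(E_0)=\varepsilon^{1/4}$, where $\varepsilon=\Gamma(E_0)\tau(E_0)$. By (\ref{asym}) this is possible, and $\varepsilon\to0$ as $t/d^2\to\infty$. Below $E_0$ we have $s\le\varepsilon^{1/4}$, and $\tau_0/t=\varepsilon^{3/4}$. Theorem 2 becomes
\begin{equation}\label{law}
\sqrt{P(t)}\le\Big(\int\sigma(t\Gamma(\lambda))^2\,d\mu(\lambda)\Big)^{1/2}+9\varepsilon^{1/4},
\end{equation}
where the integrand is read as $1$ above $E_*$. This is (\ref{head}), with an error independent of the packet and the surroundings. Theorem 3 attains it up to $O(\varepsilon^{3/20})$.

The classical picture of \cite{SB} can now be given a correct form. For a packet with mean energy $\bar E<E_0$ and spread $\Delta E$, the same choice and Cantelli's inequality give
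\begin{equation}\label{classical}
\sqrt{P(t)}\le\sqrt{\mu(\lambda>E_0)}+9\varepsilon^{1/4}
\le\frac{\Delta E}{\sqrt{\Delta E^2+(E_0-\bar E)^2}}+9\varepsilon^{1/4}.
\end{equation}
So the transmitted fraction is indeed limited by the high-energy part of the packet. However, the dividing energy is below the top of the barrier. It sinks with time, and to leading order $V_0-E_1\sim d^{-2}\ln^2(t/d^2)$. The energy is that of the electron and lattice together, so inelastic scattering offers no way around the bound.

Next consider the tunneling time. Let $\kappa d\to\infty$ at energy $E$, for packets with $\mu(\lambda>E)\to0$. Keep $\Gamma t\in(0,\pi/2]$ fixed. Theorem 2 with $E_0=E$ gives $P\le\sin^2\Gamma t+o(1)$ at all times up to $t$. For the converse, apply Theorem 3 with both $E_0$ and the packet energy equal to $E-\varepsilon^{2/5}/\tau$, where $\varepsilon$ and $\tau$ are now taken at $E$. By (\ref{rect}) this shift changes $\Gamma$ and $\tau$ by factors tending to one. By (\ref{sharp}) the packet has $\mu(\lambda>E)\to0$ and $P(t)\ge\sin^2\Gamma t-o(1)$. In ordinary units, the least time in which a fraction $P$ can be transferred is therefore
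\begin{equation}\label{time}
t_{\min}\sim\frac{\hbar\,e^{\kappa d}}{4(V_0-E)}\,\arcsin\sqrt P,\qquad\kappa=\frac{\sqrt{2m(V_0-E)}}{\hbar}.
\end{equation}
This is the time needed to move a finite probability. It differs from traversal times such as that of \cite{BL}, which refer only to the rare transmitted electrons and may be very short.

As an illustration take the effective mass $0.07m_e$ quoted in \cite{SB}, and $V_0-E=3.1$ eV. Then $\kappa\approx2.39\ \mathrm{nm}^{-1}$. For $d=1$ nm, (\ref{rect}) gives $\pi/2\Gamma\approx0.8$ fs. This is close to the estimate $\hbar/\Delta E=md^2/\hbar\approx0.6$ fs of \cite{SB}, though such a barrier is too thin for (\ref{main}) to be informative. For $d=10$ nm that estimate becomes $60$ fs, whereas $\pi/2\Gamma\approx2\ \mu$s. The agreement for the thin barrier is thus accidental.

The gain over earlier bounds can be stated precisely. When $\Gamma\ll\Delta E\ll1/\tau$, relation (\ref{new}) replaces $\Delta E$ in the Mandelstam--Tamm relation (\ref{mt}) by the exponentially small rate $\Gamma$. Inequality (\ref{classical}) says that the probability of not crossing is at least $\mu(\lambda\le E_0)-o(1)$. For barriers, this is a bound of the type in \cite{KKL} with the constant raised to one, without time averaging, and with interactions allowed. Theorems 2 and 3 also give the exact profile in the range $t\Gamma\approx1$, which a bound with a non-optimal prefactor cannot do.

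The results have limits. The error in (\ref{main}) is additive, so exponentially small probabilities are better treated by methods such as those of \cite{DT,BLS,SS}. Those methods and that of \cite{KKL} also apply at energies above $E_*$. The exponents $1/3$ and $1/5$ are not claimed to be optimal. The extremal models use specially designed surroundings, and a given device may be much slower. Finally, the bounds say little about a large hot lattice whose total energy exceeds the barrier height.

\section{Conclusion}

The uncertainty argument for tunneling has been made quantitative. An exact relation, (\ref{new}), limits the current through a barrier in terms of the mean energy and its spread. Applied to each energy component of a packet, it gives the bound (\ref{main}) on the transmitted probability, and an explicit model attains this bound in the opaque limit. The least transfer time (\ref{time}) follows with both its exponent and its prefactor. The student may keep the idea that only the energetic part of a packet gets across, provided the threshold is allowed to fall slowly below the top of the barrier as time passes.

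\end{document}
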